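\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Assumptions}[Proposition]{Assumptions}
\newtheorem{Condition}[Proposition]{Condition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
\newcommand{\mb}{\mathbf}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title[Majorants for evolution PDEs in $\RR^+\times\CC^d$]{Evolution PDEs in $\RR^+\times\CC^d$: existence, uniqueness and Borel summability by the method of majorants}
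\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the initial value problem for an $n$-th order system
$$\mb f_t+\cP(\partial_\bx)\mb f=\mb g\big(\bx,t,\{\partial_\bx^\bj\mb f\}_{|\bj|\le n}\big),$$
where $t\in[0,T]$ and $\bx$ is large in a poly-sector of $\CC^d$. Under a cone condition on $\cP$, and for analytic decaying data, Costin and Tanveer proved that there is exactly one decaying analytic solution. They also proved that it is a Borel sum when the data are analytic at infinity in ramified variables.

We give short proofs of both theorems. The solution is an explicit series whose $k$-th term decays like $|x_1\cdots x_d|^{-k\delta}$. One estimate yields the convergence of this series, the decay rate, uniqueness, and the continuation of the Borel transform to all directions. Acceleration is then an average with respect to a probability measure.
\end{abstract}

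\maketitle
\tableofcontents

\section{Introduction}

\subsection{General considerations}
The majorant proof of the Cauchy--Kowalewski theorem does not extend to evolution equations of higher order in space, whose Taylor series in $t$ usually diverge. For a large class of such equations in complex sectors, Costin and Tanveer \cite{CT} proved existence, uniqueness and Borel summability, extending their work \cite{CT0} on third order equations in one space variable. We reprove their two main results, \cite[Theorems 1 and 2]{CT}. Their short time results for special cases are not discussed here.

The only earlier proof we know of is the original one. It solves the Borel transformed equation by contraction in a weighted Banach algebra, which takes a chain of convolution and Lipschitz estimates. A further argument at $\bp=0$ gives the decay rate. For summability the estimates are repeated in a second norm, the solution is split into ramified components, and the asymptotics of \'Ecalle's acceleration kernel are invoked.

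Our observation is that the method of majorants does apply if the solution is expanded by order of decay at infinity. Each substitution in the nonlinearity gains a fixed power of decay. In the norms of Definition~\ref{Dnorm} it does so with a constant independent of the decay already gained (Lemma~\ref{Lkey}). Existence thus reduces to a numerical recursion, and the decay rate is that of the first term. The difference of two solutions gains decay indefinitely, and therefore vanishes. In the Borel plane the same series converges in every direction, and its ramification can be read off term by term. Finally, acceleration is written as an average of dilations, and Markov's inequality replaces the kernel asymptotics.

Several ingredients are borrowed. From \cite{CT0,CT} we take the Borel transformed equation, the absorption of powers of $\bp$ by the time integral, the use of a time dependent weight of order $n$, and the plan of transforming in $\bx$ and accelerating afterwards. Majorant series in the Borel plane are a known tool for other equations; the closest arguments we know are those of \=Ouchi \cite[\S3]{Ou} for irregular singular ODEs and of Nikolaev \cite{Ni} for implicit functions. Acceleration is due to \'Ecalle \cite{Ec} (see also \cite{Ba}), and the form we give it is Bochner's subordination \cite{Bo}. Apart from basic facts on analytic functions and Laplace integrals, the only result we quote is the classical formula (\ref{stable}) for $e^{-y^\kappa}$.

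\subsection{Notation}
For vectors and multiindices, $|\mb v|=\sum_i|v_i|$. We write $\bp^\bj=\prod_ip_i^{j_i}$, $\bp^{\mb 1}=p_1\cdots p_d$ and
$$[\bp]=|p_1\cdots p_d|.$$
If $\kappa$ is a scalar, $\bx^\kappa=(x_1^\kappa,\dots,x_d^\kappa)$. For $0<\psi\le\infty$ we set
$$\cS_\psi=\{\bp:|\arg p_i|<\psi,\ i\le d\},\quad
\cD_{\psi,\rho}=\{\bx:|\arg x_i|<\tfrac\pi2+\psi,\ |x_i|>\rho,\ i\le d\},$$
each coordinate lying on the Riemann surface of the logarithm. Functions may depend on $t\in[0,T]$. \emph{Analytic} means jointly continuous, and holomorphic in the variables other than $t$. All bounds are uniform in $t$, and $C$ denotes constants which may change from line to line.

The Laplace transform and the convolution are
$$\cL F(\bx)=\int_{\RR_+^d}e^{-\bp\cdot\bx}F(\bp)\,d\bp,\qquad
(F*G)(\bp)=\int_{\mb 0}^{\bp}F(\mb s)G(\bp-\mb s)\,d\mb s,$$
where $s_i$ runs over the segment $[0,p_i]$. On functions whose Laplace integral converges absolutely for large real $x_i$, the map $\cL$ is injective, $\cL(F*G)=\cL F\,\cL G$, and $\cL((-\bp)^\bj F)=\partial_\bx^\bj\cL F$.

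\section{Problem statement and main results}

\subsection{Setting and assumptions}
Let $n\ge2$ and $T>0$. We consider the system of \cite{CT} for $\mb f=(f_1,\dots,f_m)$:
\begin{equation}\label{pde}
\begin{gathered}
\partial_t\mb f+\cP(\partial_\bx)\mb f=\mb r(\bx,t)+\sum_{\mb q,\mb k}\mb b_{\mb q,\mb k}(\bx,t)\,\mb f^{\mb k}\prod_{l=1}^m\ \prod_{1\le|\bj|\le n}(\partial_\bx^\bj f_l)^{q_{l,\bj}},\\
\mb f(\bx,0)=\mb f_I(\bx).
\end{gathered}
\end{equation}
The sum is over the multiindices with $\sum_{l,\bj}|\bj|q_{l,\bj}\le n$ and $(\mb q,\mb k)\ne(\mb 0,\mb 0)$, the term independent of $\mb f$ being $\mb r$. Here $\cP=\operatorname{diag}(\cP_1,\dots,\cP_m)$, where $\cP_l$ is a polynomial of degree $n$ with principal part $\cP_{n;l}$.

\begin{Assumptions}\label{As}
(i) (Cone condition.) The angle $\phi\in(0,\frac\pi{2n})$ is such that $\Re\cP_{n;l}(-\bp)>0$ for all $l$ and all $\bp\neq\mb 0$ in the closure of $\cS_\phi$ in $\CC^d$.

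(ii) The functions $\mb r$, $\mb f_I$, $\mb b_{\mb q,\mb k}$ are analytic in $\cD_{\frac\pi{2n},\rho_0}$ for some $\rho_0>0$. There are $A,\alpha,\delta>0$ such that in this domain
\begin{equation}\label{data}
|\mb r|,\ |\mb f_I|\le A[\bx]^{-\alpha},\qquad|\mb b_{\mb q,\mb k}|\le A^{|\mb q|+|\mb k|}[\bx]^{-\delta}.
\end{equation}
\end{Assumptions}

The hypotheses of \cite{CT} imply these, with $\alpha=\alpha_r\ge1$ and $\delta=\min_{\mb q}\alpha_{\mb q}$ in the notation used there.

\subsection{Existence and uniqueness for large $\bx$}

\begin{Theorem}\label{T1}
Under Assumptions~\ref{As}, for large enough $\rho$ the problem (\ref{pde}) has a solution $\mb f$ which is analytic and $O([\bx]^{-\alpha})$ in $\cD_{\phi,\rho}$. Any solution which is analytic and $O([\bx]^{-\eta})$ in some $\cD_{\phi',\rho'}$, with $\eta,\phi'>0$, equals $\mb f$ on the common domain. In particular, if $\alpha\ge1$, then $\mb f$ is the unique analytic solution in $\cD_{\phi,\rho}$ with $[\bx]|\mb f|$ bounded.
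\end{Theorem}

\noindent{\bf Notes.} 1. The proof occupies \S\ref{Silt} and \S\ref{Ssol}.

2. The statement in \cite{CT} is printed with $\rho_0$ in place of $\rho$. What is proved there, and stated in \cite{CT0}, is existence for large $\rho$. With $\rho=\rho_0$ existence can fail; see \S\ref{App}.

\subsection{Borel summability}

\begin{Condition}\label{Cond}
For some $\mb N\in\NN^d$, the functions $\mb r$, $\mb f_I$, $\mb b_{\mb q,\mb k}$ are analytic in the variables $(x_1^{-1/N_1},\dots,x_d^{-1/N_d})$ in a common polydisc centered at the origin. They are bounded there by $A$, $A$ and $A^{|\mb q|+|\mb k|}$ respectively, for some $A$.
\end{Condition}

Let $\kappa=\frac{n-1}n$ and $\phi_1=\frac n{n-1}\phi+\frac\pi{2(n-1)}$, so that $\frac\pi2+\phi_1=(\frac\pi2+\phi)/\kappa$.

\begin{Theorem}\label{T2}
Under Assumptions~\ref{As} and Condition~\ref{Cond}, the solution $\mb f$ is the Borel sum, in the variable $\bx^{\frac n{n-1}}$, of its asymptotic series. Namely, when all $\Re\, x_i^{n/(n-1)}$ are large,
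\begin{equation}\label{borel}
\mb f(\bx,t)=\int_{\RR_+^d}e^{-\bp\cdot\bx^{\frac n{n-1}}}\,\mb F_1(\bp,t)\,d\bp,
\end{equation}
where
\begin{enumerate}
\item[(a)] $\bp^{\mb 1}\mb F_1$ is analytic at zero in $(p_1^{\frac1{nN_1}},\dots,p_d^{\frac1{nN_d}})$, and so is $\mb F_1$ if $\kappa\alpha\ge1$;
\item[(b)] $\mb F_1$ is analytic in $\cS_{\phi_1}$;
\item[(c)] $|\mb F_1|\le C[\bp]^{\kappa\alpha-1}e^{C|\bp|}$ in $\cS_{\phi_1}$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Condition~\ref{Cond} is that of \cite{CT}, with two points made explicit which the proof there also uses: it is uniform in $\mb k$ and $t$, and it applies to $\mb f_I$. The factor $\bp^{\mb 1}$ in (a) does not appear in \cite{CT}, but in general it is needed; see \S\ref{App}.
\end{Remark}

Theorem~\ref{T2} is proved in \S\ref{Sbor}.

\section{Inverse Laplace transform and the integral equation}\label{Silt}

The following lemma is classical. We include the proof.

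\begin{Lemma}\label{Lilt}
Let $0<\psi\le\infty$, $0<\omega<\frac\pi2$ and $a,\rho>0$. Let $g$ be analytic in $\cD_{\psi+\omega,\rho}$, with $|g|\le[\bx]^{-a}$. Then $g=\cL G$ for real $x_i>2\rho$, where $G$ is analytic in $\cS_\psi$ and
$$|G|\le C(\omega,d)\,[\bp]^{a-1}e^{2\rho|\bp|}.$$
If $\psi=\infty$ and $g$ has period $2\pi N_i$ in $\arg x_i$, then $G$ has period $2\pi N_i$ in $\arg p_i$.
\end{Lemma}

\begin{proof}
For $R_i>\rho$, let $\mathcal C_i$ be the boundary of $\{|x_i|>R_i,\ |\arg x_i+\arg p_i|<\frac\pi2+\omega\}$, oriented by increasing argument. Put
$$G(\bp)=(2\pi\ii)^{-d}\int_{\mathcal C_1\times\dots\times\mathcal C_d}e^{\bp\cdot\bx}g(\bx)\,d\bx .$$
On the two rays of $\mathcal C_i$ we have $|e^{p_ix_i}|=e^{-|p_ix_i|\sin\omega}$. By Cauchy's theorem the $R_i$ are immaterial, and the contours may be held fixed while $\bp$ varies slightly. So $G$ is analytic, and the formula shows the periodicity.

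Take $R_i=\rho+|p_i|^{-1}$. Then $|x_i|^{-a}\le|p_i|^a$ on $\mathcal C_i$, and the bound follows from
$$\int_{\mathcal C_i}|e^{p_ix_i}|\,|dx_i|\le2\pi R_ie^{R_i|p_i|}+\frac2{|p_i|\sin\omega}\le\frac{C(\omega)}{|p_i|}\,e^{2\rho|p_i|}.$$
Finally, take $\bp$ real, $R_i=2\rho$ and $y_i>2\rho$. Fubini's theorem and Cauchy's formula give $\cL G(\by)=(2\pi\ii)^{-d}\int g(\bx)\prod_i(y_i-x_i)^{-1}d\bx=g(\by)$.
\end{proof}

Since $[\bx]$ is bounded below, we may decrease $\delta$ in (\ref{data}) at the cost of increasing $A$. We do so to arrange that
$$\alpha=k_0\delta\quad\text{for an integer }k_0\ge1.$$
Listing the factors of each monomial one by one, we write the sum in (\ref{pde}) as
$$\sum_\mu\mb b_\mu\,\partial_\bx^{\bj_1}f_{l_1}\cdots\partial_\bx^{\bj_s}f_{l_s},\qquad|\bj_1|+\dots+|\bj_s|\le n.$$
Here $\mu=(\bj_1,l_1;\dots;\bj_s,l_s)$ has degree $s=|\mb q|+|\mb k|\ge1$, and zero multiindices are allowed. There are at most $m^s\binom{n+d}{d}^s$ monomials of degree $s$. Hence, for some $L$,
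\begin{equation}\label{bsum}
\sum_{\deg\mu=s}\sup\,[\bx]^\delta|\mb b_\mu|\le L^s\qquad(s\ge1).
\end{equation}

Let $\mb R$, $\mb F_I$, $\mb B_\mu$ be the transforms of $\mb r$, $\mb f_I$, $\mb b_\mu$ given by Lemma~\ref{Lilt}. Define
\begin{multline*}
\cT_\mu(\mb B;\mb G^1,\dots,\mb G^s)(\bp,t)\\
=\int_0^te^{-(t-\tau)\cP(-\bp)}\Big(\mb B*\big((-\bp)^{\bj_1}G^1_{l_1}\big)*\dots*\big((-\bp)^{\bj_s}G^s_{l_s}\big)\Big)(\bp,\tau)\,d\tau
\end{multline*}
and
\begin{equation}\label{first}
\mb F^{(k_0)}=e^{-t\cP(-\bp)}\mb F_I+\int_0^te^{-(t-\tau)\cP(-\bp)}\mb R(\bp,\tau)\,d\tau .
\end{equation}
Formally, (\ref{pde}) becomes $\mb F=\mb F^{(k_0)}+\sum_\mu\cT_\mu(\mb B_\mu;\mb F,\dots,\mb F)$. We look for $\mb F=\sum_{k\ge k_0}\mb F^{(k)}$, where the $k$-th term accounts for the decay $[\bx]^{-k\delta}$. Each coefficient $\mb b_\mu$ contributes $[\bx]^{-\delta}$, so we define
\begin{equation}\label{rec}
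\mb F^{(k)}=\sum_\mu\ \sum_{k_1+\dots+k_s=k-1}\cT_\mu\big(\mb B_\mu;\mb F^{(k_1)},\dots,\mb F^{(k_s)}\big),\qquad k>k_0 .
\end{equation}
The indices $k_1,\dots,k_s$ are at least $k_0$, and so the sum is finite.

\section{Solution of the integral equation}\label{Ssol}

\subsection{The majorant series}
Fix $\nu>0$, $\lambda\ge0$ and $0<\psi\le\infty$ such that, for some $c_0,c_1>0$ and all $l$,
\begin{equation}\label{cone}
\Re\cP_l(-\bp)+\lambda|\bp|^n\ge c_0(1+|\bp|)^n-c_1\qquad\text{in }\cS_\psi .
\end{equation}
By compactness, the cone condition gives $\Re\cP_{n;l}(-\bp)\ge c|\bp|^n$ in $\cS_{\psi_0}$ for some $c>0$ and $\psi_0\in(\phi,\frac\pi{2n})$. Thus (\ref{cone}) holds in each of two cases:
$$\text{(A)}\quad\psi\le\psi_0,\ \lambda=0;\qquad\qquad\text{(B)}\quad\psi=\infty,\ \lambda\text{ large}.$$
Only case (A) is needed for Theorem~\ref{T1}.

\begin{Definition}\label{Dnorm}
For $a>0$ and $\mb G$ analytic in $\cS_\psi$, let
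$$W_a(\bp,t)=\frac{[\bp]^{a-1}}{\Gamma(a)^d}\,e^{\nu|\bp|+\lambda t|\bp|^n},\qquad\|\mb G\|_a=\sup_{\cS_\psi\times[0,T]}\frac{|\mb G|}{W_a}.$$
\end{Definition}

\begin{Lemma}\label{Lkey}
Let $K=e^{c_1T}/c_0$ and $a=\delta+a_1+\dots+a_s$. If the norms on the right side below are finite, then $\cT_\mu(\mb B;\mb G^1,\dots,\mb G^s)$ is analytic in $\cS_\psi$ and
$$\|\cT_\mu(\mb B;\mb G^1,\dots,\mb G^s)\|_a\le K\,\|\mb B\|_\delta\,\|\mb G^1\|_{a_1}\cdots\|\mb G^s\|_{a_s}.$$
\end{Lemma}

\begin{proof}
By homogeneity we may take the norms on the right equal to $1$. In a convolution we have $|\mb s|+|\bp-\mb s|=|\bp|$, and hence $|\mb s|^n+|\bp-\mb s|^n\le|\bp|^n$. So if $|F|\le(1+|\bp|)^uW_b$ and $|G|\le(1+|\bp|)^{v}W_{b'}$ with $u,v\ge0$, Euler's beta integral in each variable gives
$$|F*G|\le(1+|\bp|)^{u+v}W_{b+b'}.$$
Since $|\bj_1|+\dots+|\bj_s|\le n$, the convolution in $\cT_\mu$ is thus bounded by $(1+|\bp|)^nW_a(\bp,\tau)$. By (\ref{cone}),
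\begin{equation}\label{semi}
\big|e^{-(t-\tau)\cP_l(-\bp)}\big|\,W_a(\bp,\tau)\le e^{c_1T}e^{-c_0(t-\tau)(1+|\bp|)^n}\,W_a(\bp,t).
\end{equation}
The estimate follows, because $(1+|\bp|)^n\int_0^te^{-c_0(t-\tau)(1+|\bp|)^n}d\tau\le1/c_0$. Analyticity follows by dominated convergence, once each segment $[0,p_i]$ is rescaled to $[0,1]$.
\end{proof}

\begin{Proposition}\label{Pmaj}
Suppose that $\|\mb F_I\|_\alpha$ and $\|\mb R\|_\alpha$ are finite, and that $K\sum_{\deg\mu=s}\|\mb B_\mu\|_\delta\le L_1^s$ for some $L_1>0$ and all $s\ge1$. Then for some $M$,
$$\|\mb F^{(k)}\|_{k\delta}\le M^k\qquad(k\ge k_0).$$
\end{Proposition}

\begin{proof}
Let $u_k=\|\mb F^{(k)}\|_{k\delta}$. By (\ref{first}) and (\ref{semi}), $u_{k_0}$ is finite. By (\ref{rec}) and Lemma~\ref{Lkey},
$$u_k\le\sum_{s\ge1}L_1^s\sum_{k_1+\dots+k_s=k-1}u_{k_1}\cdots u_{k_s}\qquad(k>k_0).$$
For $z>0$, the partial sums $U_J=\sum_{k=k_0}^Ju_kz^k$ therefore satisfy
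$$U_{J+1}\le u_{k_0}z^{k_0}+z\sum_{s\ge1}(L_1U_J)^s .$$
Choose $z$ with $u_{k_0}z^{k_0}+z\le1/(2L_1)$. By induction $U_J\le1/(2L_1)$ for all $J$, and so $u_k\le z^{-k}/(2L_1)$.
\end{proof}

\subsection{End of proof of Theorem~\ref{T1}}\label{Send}

\emph{Existence and decay.} Take case (A), with $\psi=\psi_0$ and $\nu=2\rho_0$. By Lemma~\ref{Lilt}, (\ref{data}) and (\ref{bsum}), Proposition~\ref{Pmaj} applies. Put $\mb f^{(k)}=\cL\mb F^{(k)}$.

Since $\phi<\psi_0$, there is a $\gamma>0$ such that whenever $|\arg x_i|<\frac\pi2+\phi$, we have $\Re(e^{\ii\theta_i}x_i)\ge2\gamma|x_i|$ for some $|\theta_i|<\psi_0$. Let $\gamma\rho\ge\nu+n$. Turning the rays of integration to $\arg p_i=\theta_i$ continues $\mb f^{(k)}$ analytically to $\cD_{\phi,\rho}$. For $|\bj|\le n$ we have $|\bp^\bj|\le e^{n|\bp|}$, and hence
\begin{equation}\label{fk}
|\partial_\bx^\bj\mb f^{(k)}|\le M^k\prod_i\int_0^\infty\frac{v^{k\delta-1}}{\Gamma(k\delta)}e^{-\gamma|x_i|v}\,dv=\big(M[\gamma\bx]^{-\delta}\big)^k .
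\end{equation}
Increase $\rho$ so that $\sum_{k\ge k_0}(M(\gamma\rho)^{-d\delta})^k\le1/(2L)$. Then $\mb f=\sum_{k\ge k_0}\mb f^{(k)}$ converges uniformly in $\cD_{\phi,\rho}$, with its $\bx$-derivatives of order at most $n$. It is $O([\bx]^{-k_0\delta})=O([\bx]^{-\alpha})$.

Differentiate (\ref{first}) and (\ref{rec}) in $t$ and apply $\cL$. We find $(\partial_t+\cP(\partial_\bx))\mb f^{(k_0)}=\mb r$, with initial value $\mb f_I$. For $k>k_0$ we find
$$(\partial_t+\cP(\partial_\bx))\mb f^{(k)}=\sum_\mu\ \sum_{k_1+\dots+k_s=k-1}\mb b_\mu\,\partial_\bx^{\bj_1}f^{(k_1)}_{l_1}\cdots\partial_\bx^{\bj_s}f^{(k_s)}_{l_s},$$
with initial value zero. By (\ref{bsum}), (\ref{fk}) and the choice of $\rho$, the sum of all the terms on the right, over all $k$, converges absolutely and uniformly. Summing over $k$ gives (\ref{pde}).

\smallskip
\emph{Uniqueness.} Let $\mb f$ and $\tilde{\mb f}$ be two solutions, analytic and $O([\bx]^{-\eta})$ in $\cD_{\phi',\rho'}$, where we may assume $\phi'\le\phi$. By Cauchy's estimates, their $\bx$-derivatives of orders $0,\dots,n$ are bounded by $1/(2L)$ in $\cD_{\phi'/2,\rho}$ for large $\rho$. Subtract the two equations, changing one factor at a time in each monomial. Then $\mb h=\mb f-\tilde{\mb f}$ solves a linear problem
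$$\partial_t\mb h+\cP(\partial_\bx)\mb h=\sum_{l,\,|\bj|\le n}\mb c_{\bj,l}\,\partial_\bx^\bj h_l,\qquad\mb h(\bx,0)=\mb 0,$$
with analytic coefficients satisfying $|\mb c_{\bj,l}|\le[\bx]^{-\delta}\sum_ssL^s(2L)^{1-s}=4L[\bx]^{-\delta}$.

Take case (A), with $\psi=\phi'/4$ and $\nu=2\rho$. By Lemma~\ref{Lilt}, $\mb h=\cL\mb H$ and $\mb c_{\bj,l}=\cL\mb C_{\bj,l}$, with $\|\mb H\|_\eta$ and $\|\mb C_{\bj,l}\|_\delta$ finite. The function
$$\mb H+\int_0^t\Big(\cP(-\bp)\mb H-\sum\mb C_{\bj,l}*\big((-\bp)^\bj H_l\big)\Big)d\tau$$
has zero Laplace transform, so it vanishes. By variation of constants, $\mb H=\sum\cT_{(\bj,l)}(\mb C_{\bj,l};\mb H)$. Lemma~\ref{Lkey} now gives $\|\mb H\|_{a+\delta}\le C\|\mb H\|_a$, with $C$ independent of $a$. Hence $|\mb H|\le C^k\|\mb H\|_\eta W_{\eta+k\delta}$ for all $k$. Because of the Gamma function in $W_a$, the right side tends to zero pointwise as $k\to\infty$. So $\mb h=\mb 0$. \qed

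\section{Borel summability of the asymptotic series}\label{Sbor}

We now assume Condition~\ref{Cond} as well.

\subsection{Ramification and growth of $\mb F$}

\begin{Lemma}\label{Lent}
The function $\mb G=\bp^{\mb 1}\sum_k\mb F^{(k)}$ extends to an entire function of $(p_1^{1/N_1},\dots,p_d^{1/N_d})$. For some $C_1$ it satisfies
\begin{equation}\label{G}
|\mb G|\le C_1\exp\Big(C_1\sum_i|p_i|^n\Big),\qquad\mb f(\bx,t)=\int_{\RR_+^d}e^{-\bp\cdot\bx}\,\mb G(\bp,t)\frac{d\bp}{[\bp]},
\end{equation}
the integral converging absolutely for large real $x_i$.
\end{Lemma}

\begin{proof}
The integral formula holds because, as in (\ref{fk}), $\sum_k\cL|\mb F^{(k)}|<\infty$.

By Condition~\ref{Cond}, the data are analytic in some $\cD_{\infty,\rho_1}$, with period $2\pi N_i$ in $\arg x_i$. By (\ref{data}), as functions of $x_i^{-1/N_i}$ they vanish at zero to order at least $N_i\alpha$ (for $\mb r$, $\mb f_I$) or $N_i\delta$ (for $\mb b_\mu$). The Schwarz lemma in each variable then extends (\ref{data}), with a larger $A$, to $\cD_{\infty,\rho_1}$.

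So Lemma~\ref{Lilt} continues $\mb R$, $\mb F_I$, $\mb B_\mu$ to $\cS_\infty$, and Proposition~\ref{Pmaj} applies in case (B), with $\nu=2\rho_1$. The operations in (\ref{first}) and (\ref{rec}) preserve periodicity, so each $\mb F^{(k)}$ has period $2\pi N_i$ in $\arg p_i$.

For $a,y>0$ we have $\Gamma(a)\ge\int_0^yv^{a-1}e^{-v}dv\ge y^ae^{-y}/a$. Taking $a=k\delta$ and $y=\Lambda|p_i|$, where $\Lambda^{d\delta}=2M$, we get
$$|\bp^{\mb 1}\mb F^{(k)}|\le M^k[\bp]\,W_{k\delta}\le(k\delta)^d\,2^{-k}\,e^{(\nu+\Lambda)|\bp|+\lambda T|\bp|^n}.$$
Summing over $k$, we see that $\mb G$ is analytic and single-valued in the variables $p_i^{1/N_i}\ne0$, and obeys the bound in (\ref{G}). By Riemann's theorem it extends across the coordinate hyperplanes.
\end{proof}

\subsection{Acceleration as an average}
For $0<\kappa<1$ there is a probability measure $\sigma$ on $(0,\infty)$, the one-sided stable law, such that
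\begin{equation}\label{stable}
e^{-y^\kappa}=\int_0^\infty e^{-yw}\,d\sigma(w)\qquad(y\ge0).
\end{equation}
This is Bernstein's theorem for the completely monotone function $e^{-y^\kappa}$; see \cite{Bo}, \cite{Po} or \cite[\S XIII.6]{Fe}.

\begin{Lemma}\label{Lacc}
There is a function $\mb G_1$, analytic at zero in $(\xi_1^{\kappa/N_1},\dots,\xi_d^{\kappa/N_d})$, such that
$$\mb f(\by^\kappa,t)=\int_{\RR_+^d}e^{-\bxi\cdot\by}\,\mb G_1(\bxi,t)\frac{d\bxi}{[\bxi]},$$
with absolute convergence for large real $y_i$.
\end{Lemma}

\begin{proof}
Put $\bx=\by^\kappa$ in (\ref{G}). Insert $e^{-p_iy_i^\kappa}=\int\exp(-y_ip_i^{1/\kappa}w_i)\,d\sigma(w_i)$ and substitute $\xi_i=p_i^{1/\kappa}w_i$. This gives the stated formula, with
\begin{equation}\label{avg}
\mb G_1(\bxi,t)=\kappa^d\int_{\RR_+^d}\mb G\big((\xi_1/w_1)^\kappa,\dots,(\xi_d/w_d)^\kappa,t\big)\,d\sigma(w_1)\cdots d\sigma(w_d),
\end{equation}
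defined for almost all $\bxi\in\RR_+^d$. Since $\sigma$ is positive, the same computation with $|\mb G|$ proves absolute convergence and justifies the use of Fubini's theorem.

Markov's inequality and (\ref{stable}), with $y=(2w)^{-n}$, give
$$\sigma\big((0,w]\big)\le e^{yw-y^\kappa}=\exp(-2^{-n}w^{1-n}).$$
Hence $\exp(2^{-n-1}w^{1-n})$ is $\sigma$-integrable. By Lemma~\ref{Lent}, the integrand in (\ref{avg}) is entire in the variables $\xi_i^{\kappa/N_i}$ and is bounded by $C_1\prod_i\exp(C_1|\xi_i|^{n-1}w_i^{1-n})$. By dominated convergence, $\mb G_1$ is analytic in these variables in the polydisc $C_1|\xi_i|^{n-1}<2^{-n-1}$.
\end{proof}

\subsection{End of proof of Theorem~\ref{T2}}
The existence proof in \S\ref{Send} works with any angle smaller than $\psi_0$ in place of $\phi$. So $\mb f(\by^\kappa,t)$ is analytic and $O([\by]^{-\kappa\alpha})$ in $\cD_{\phi_1+\omega,\rho}$, for small $\omega$ and large $\rho$. Lemma~\ref{Lilt} gives a function $\mb F_1$ satisfying (b), (c) and (\ref{borel}), the last for real $\bx$ and then by analytic continuation.

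By Lemma~\ref{Lacc} and the injectivity of $\cL$, $\bp^{\mb 1}\mb F_1=\mb G_1$ almost everywhere on $\RR_+^d$, hence identically near zero. Since $p_i^{\kappa/N_i}=(p_i^{1/(nN_i)})^{n-1}$, this proves the first part of (a). Write the convergent expansion as
$$\bp^{\mb 1}\mb F_1=\sum_{\mb a}\mb c_{\mb a}(t)\prod_ip_i^{\kappa a_i},\qquad N_ia_i\in\mathbb Z .$$
By (c), only terms with all $a_i\ge\alpha$ occur. If $\kappa\alpha\ge1$ we may therefore divide by $\bp^{\mb 1}$, which completes (a).

Finally, Watson's lemma applied to (\ref{borel}) gives
$$\mb f(\bx,t)\sim\sum_{\mb a}\mb c_{\mb a}(t)\prod_i\Gamma(\kappa a_i)\,x_i^{-a_i}\qquad(\min_i|x_i|\to\infty).$$
The termwise Borel transform of this series in $\bx^{1/\kappa}$ is the expansion of $\mb F_1$ at zero. Thus (\ref{borel}) is its Borel sum. \qed

\section{Appendix: an example}\label{App}
Take $d=m=1$, $n=2$, $\rho_0=1$, $T=2$ and
$$f_t+f_{xx}+f_x=\Big(\frac1x-\frac2{x^2}\Big)f+\frac2xf_x+\frac6xf^2,\qquad f(x,0)=\frac1x .$$
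The hypotheses of \cite{CT} hold, as do ours, with $\alpha=\delta=N=1$ and any $\phi<\frac\pi4$. For $u=f/x$ the equation reads $u_t+u_{xx}+u_x=6u^2$, so the solution is
$$f=\frac x{(x-t)^2}.$$
For $t>1$ it has a pole in $\cD_{\phi,\rho_0}$. By uniqueness, $\rho$ cannot be replaced by $\rho_0$ in Theorem~\ref{T1}. Also $F_1(p,0)=(\pi p)^{-1/2}$, so the factor $\bp^{\mb 1}$ cannot be omitted in Theorem~\ref{T2}(a). Lastly, with the initial value $x^{-\sqrt2}$, conclusion (a) fails at $t=0$. Hence $\mb f_I$ cannot be left out of Condition~\ref{Cond}.

\end{document}
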